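\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\calP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\weakto}{\Rightarrow}
\newcommand{\pp}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\im}{Im}

\title[A short proof of convergence to classical free Brownian motion]
{A short proof that the tagged root converges to classical free Brownian motion}
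\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tagged-root process jumps among the roots of a real-rooted polynomial of degree $n$ while they move under the finite free heat flow. Using a martingale problem, Wang showed that this process converges to a classical free Brownian motion, jointly with its rank. We give a short proof of the same theorem. It rests on one identity: for every $n$, the Cauchy transform of the transition kernel satisfies Biane's formula up to an explicit term of order $1/n$.
\end{abstract}

\maketitle

\section{Introduction and main result}

\citet{biane98} attached ordinary Markov transition kernels to non-commutative processes with free increments. For a free Brownian motion started from a law $\nu$, these kernels have a simple description. Let $G_\mu(z)=\int(z-y)^{-1}\mu(\dd y)$ be the Cauchy transform of a probability measure $\mu$ on $\R$. Let $\mu_t=\nu\boxplus\mu_{\rm sc}^{\boxplus t}$ be the free convolution of $\nu$ with the centered semi-circular law of variance $t$, and write $G_t=G_{\mu_t}$. For $0\le s<t$ and $x\in\R$, the probability measure $\calP^\nu_{s,t}(x,\cdot)$ is determined by
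\begin{equation}\label{eq:biane}
\int\frac{\calP^\nu_{s,t}(x,\dd y)}{z-y}=\frac1{z-x-(t-s)G_t(z)},\qquad z\in\C^+.
\end{equation}
A Markov process $X^{\nu,\lambda}$ with these kernels and with initial law $\lambda$ is called a {\em classical free Brownian motion}. The probability measures $\nu$ and $\lambda$ are arbitrary and need not be related.

Recently \citet{wang26} obtained $X^{\nu,\lambda}$ as the limit of a jump process on the roots of a polynomial. We show that \eqref{eq:biane} nearly holds before the limit is taken, and deduce Wang's theorem from this.

\subsection{The finite free heat flow}
Given real numbers $r_{n,1}(0)<\cdots<r_{n,n}(0)$, put
\[
p_{n,t}=T^{(n)}_tp_{n,0},\qquad\text{where}\quad
T_t^{(n)}=\exp\pp{-\frac t{2n}\partial_z^2},\quad
p_{n,0}(z)=\prod_{j=1}^n(z-r_{n,j}(0)).
\]
For each $t\ge0$ the monic polynomial $p_{n,t}$ has $n$ simple real roots $r_{n,1}(t)<\cdots<r_{n,n}(t)$; see Section \ref{sec:flow}. Their empirical measure and its Cauchy transform are
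\[
\mu_{n,t}=\frac1n\sum_{j=1}^n\delta_{r_{n,j}(t)}\qquad\text{and}\qquad
G_{n,t}(z)=\frac{p_{n,t}'(z)}{n\,p_{n,t}(z)}.
\]

\subsection{Main result}
The {\em rank process} $I_n$ is the c\`adl\`ag Markov chain on $\{1,\dots,n\}$ which, at time $t$, jumps from $j$ to $k\ne j$ at rate
\begin{equation}\label{eq:rates}
\frac1{n\,(r_{n,j}(t)-r_{n,k}(t))^2}.
\end{equation}
The {\em tagged-root process} is $X_n(t)=r_{n,I_n(t)}(t)$. Write $\Phi^\nu_t(y)=\proba(X^{\nu,\nu}(t)\le y)$. All path spaces carry the Skorokhod $J_1$ topology.

\begin{theorem}[{Wang \cite[Theorem 1.1]{wang26}}]\label{thm:main}
Let $\nu$ and $\lambda$ be probability measures on $\R$, and suppose that $\mu_{n,0}\weakto\nu$ and $X_n(0)\weakto\lambda$ as $n\to\infty$. Let $\epsilon>0$, or, if $\nu$ has no atoms, let $\epsilon\ge0$. Then
\[
\pp{\pp{\frac{I_n(t)}n}_{t\ge\epsilon},\pp{X_n(t)}_{t\ge0}}\weakto
\pp{\pp{\Phi_t^\nu\pp{X^{\nu,\lambda}(t)}}_{t\ge\epsilon},\pp{X^{\nu,\lambda}(t)}_{t\ge0}}
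\]
in $D([\epsilon,\infty))\times D([0,\infty))$.
\end{theorem}

The key to our proof is Lemma \ref{lem:identity}: the Cauchy transform $g$ of the law of $X_n(t)$ given $X_n(s)=x$ satisfies
\begin{equation}\label{eq:identity}
\bigl(z-x-(t-s)G_{n,t}(z)\bigr)\,g(z)=1+\frac{t-s}n\,g'(z).
\end{equation}
We use this identity three times. Averaged over $x$, it gives $\mu_{n,t}\weakto\mu_t$. For a single $x$, it then gives the convergence of the transition kernels to \eqref{eq:biane}. Expanded at $z=\infty$, it gives the variance of an increment, and hence tightness.

\subsection{Related work}
The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It computes the generator of $X_n$, proves uniform convergence to the generator found by \citet{anshelevich13}, passes to the limit in the associated martingales, and shows that the limiting martingale problem has a unique solution. It also takes the convergence $\mu_{n,t}\weakto\mu_t$ from the literature (see \cite{voit22,kabluchko22}). The proof below needs none of these steps or inputs. The convergence of $\mu_{n,t}$ and the existence of a c\`adl\`ag version of $X^{\nu,\lambda}$ are obtained along the way.

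We do keep three ideas from \cite{wang26}, and prove what we use of them. The first is that the transition matrix of $I_n$ is the transposed Jacobian of the root flow \cite[Proposition~2.1]{wang26}; \citet{garza26} had shown that this Jacobian is doubly stochastic. The second is to get tightness from the variance of the increments. The third is to recover the rank from the empirical distribution function, and the last step of our proof follows \cite{wang26} in this.

The algebra behind \eqref{eq:identity} is the classical commutation relation between the heat operator and multiplication by $z$. \citet[Proposition 2.1 and Lemma 2.2]{jalowy26} applied it to a polynomial with one factor left out, in order to find the limiting root distribution when the initial roots are i.i.d.\ in $\C$. Our observation is that, for real roots, the leave-one-out ratio in his recursion is the Cauchy transform of a transition kernel of $X_n$; see \eqref{eq:ratio}. The recursion then becomes \eqref{eq:identity}, and the error term is small simply because $g$ is the Cauchy transform of a probability measure.

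Deducing a limit law from an approximate fixed-point equation, as in Lemma \ref{lem:measure}, is a standard method in random matrix theory; see \citet{pastur72}. In that setting the kernels $\calP_{0,t}^\nu$ describe eigenvector overlaps \cite{allez14}.

\subsection*{Organization}
Section \ref{sec:prelim} lists the background that we use. Section \ref{sec:identity} establishes \eqref{eq:identity}, and Section \ref{sec:proof} derives Theorem \ref{thm:main} from it.

\section{Preliminary background}\label{sec:prelim}

\subsection{The finite free root flow}\label{sec:flow}
Here and in Section \ref{sec:identity} the degree $n$ is fixed, and we abbreviate $T_t^{(n)}$, $p_{n,t}$, $r_{n,j}$ to $T_t$, $p_t$, $r_j$. A prime denotes $\partial_z$ and a dot denotes $\partial_t$.

As long as the roots of the real polynomial $p_t$ remain simple, they remain real, and by the implicit function theorem they are smooth functions of $t$ and of the initial roots. Differentiating $p_t(r_j(t))=0$ and using $\dot p_t=-p_t''/(2n)$ gives the well-known equations (see \cite{csordas94})
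\begin{equation}\label{eq:ode}
\dot r_j=\frac{p_t''(r_j)}{2n\,p_t'(r_j)}=\frac1n\sum_{k\ne j}\frac1{r_j-r_k}.
\end{equation}
Thus $\sum_{j<k}\log(r_k-r_j)$ has derivative $n\sum_j\dot r_j^2\ge0$. The discriminant of $p_t$ therefore never reaches zero, and the roots are simple for all $t\ge0$. In particular, the rates \eqref{eq:rates} are continuous on $[0,\infty)$.

\subsection{Classical free Brownian motion}\label{sec:free}
For any probability measure $\mu$ on $\R$ and $\eta=\im z>0$,
\begin{equation}\label{eq:bounds}
\im G_\mu(z)<0,\qquad |G_\mu(z)|\le\eta^{-1},\qquad |G_\mu'(z)|\le\eta^{-2}.
\end{equation}
Besides the definition of $X^{\nu,\lambda}$, all that we need from free probability is the equation characterizing $\mu_t$ \cite{pastur72,biane97}:
\begin{equation}\label{eq:pastur}
G_t(z)=G_\nu(z-tG_t(z)),\qquad z\in\C^+,\ t\ge0.
\end{equation}
Integrating \eqref{eq:biane} with $s=0$ against $\nu(\dd x)$ and using \eqref{eq:pastur}, we see that $\Phi_t^\nu$ is the distribution function of $\mu_t$. For $t>0$, \eqref{eq:pastur} and \eqref{eq:bounds} give $|G_t|\le1/(t|\im G_t|)$, so $|\im G_t|\le t^{-1/2}$. As $\mu_t(\{a\})\le\eta\,|\im G_t(a+\ii\eta)|$ for all $\eta>0$, the measure $\mu_t$ has no atoms when $t>0$.

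\subsection{Weak convergence}
We use the following textbook facts.
\begin{enumerate}
\item[(W1)] Let $\rho_n,\rho$ be probability measures on $\R$. If $\rho_n\weakto\rho$, then $G_{\rho_n}\to G_\rho$ on $\C^+$. If $G_{\rho_n}\to G_\rho$ on a nonempty open subset of $\C^+$, then $\rho_n\weakto\rho$. (Combine \cite[Theorem~2.4.4]{agz10} with Vitali's theorem.)
\item[(W2)] Let $Y_n$ be real c\`adl\`ag processes such that $(Y_n(t))_{n}$ is tight for each $t$, and
\[
\esp\bigl((Y_n(t)-Y_n(s))^2\bigm|Y_n(r),\,r\le s\bigr)\le t-s\qquad\text{for all $n$ and $s\le t$}.
\]
Then $(Y_n)_n$ is tight in $D([0,\infty))$. This is Kurtz's criterion \cite[Chapter 3, Theorem~8.6 and Remark~8.7]{ek86}.
\item[(W3)] Weak convergence in $D([0,\infty))$ implies convergence of the finite-dimensional distributions at all times outside a countable set \cite[Chapter 3, Lemma~7.7 and Theorem~7.8]{ek86}.
\item[(W4)] Let $f_n,f$ be maps between two metric spaces such that $f_n(t_n)\to f(t)$ whenever $t_n\to t$. Then $f$ is continuous and $f_n\to f$ uniformly on compact sets. (The hypothesis passes to subsequences. For continuity, given $t_k\to t$, choose $n_k\uparrow\infty$ with $f_{n_k}(t_k)$ within $1/k$ of $f(t_k)$. Uniformity then follows by compactness.)
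\end{enumerate}

\section{An identity for the transition kernels}\label{sec:identity}

For $0\le s\le t$ and a root $x=r_i(s)$ of $p_s$, let $P^{(n)}_{s,t}(x,\cdot)$ be the law of $X_n(t)$ when the process is started from $x$ at time $s$. Let $g$ be its Cauchy transform, and put $u=t-s$.

\begin{lemma}\label{lem:identity}
The function $g$ satisfies \eqref{eq:identity} on $\C^+$.
\end{lemma}

\begin{proof}
Write $p_s(z)=(z-x)q(z)$, so that $p_t=T_u[(z-x)q]$. Regard $x$ as a variable while $q$ stays fixed, and set $v_j(t)=\partial r_j(t)/\partial x$. Differentiating \eqref{eq:ode} in $x$ gives
\begin{equation}\label{eq:forward}
\dot v_j=\frac1n\sum_{k\ne j}\frac{v_k-v_j}{(r_j-r_k)^2},
\end{equation}
with $v_j(s)=\delta_{ij}$. Since the rates \eqref{eq:rates} are symmetric, this linear system is the Kolmogorov forward equation of $I_n$. Hence $v_j(t)=P^{(n)}_{s,t}(x,\{r_j(t)\})$.

Now compute $-\partial_xp_t/p_t$ from each of the expressions $T_u[(z-x)q]$ and $\prod_j(z-r_j(t))$ for $p_t$. The result is
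\begin{equation}\label{eq:ratio}
\frac{T_uq(z)}{p_t(z)}=\sum_{j=1}^n\frac{v_j(t)}{z-r_j(t)}=g(z).
\end{equation}
Inserting $\partial_z^{2k}(zq)=z\,\partial_z^{2k}q+2k\,\partial_z^{2k-1}q$ in the series for $T_u$ yields $T_u[zq]=z\,T_uq-\frac un(T_uq)'$. Therefore, by \eqref{eq:ratio},
\[
p_t=(z-x)\,T_uq-\frac un(T_uq)'=(z-x)\,p_tg-\frac un\,(p_t'g+p_tg').
\]
Dividing by $p_t$ gives \eqref{eq:identity}.
\end{proof}

\begin{corollary}\label{cor:estimates}
For all $z\in\C^+$,
\begin{equation}\label{eq:error}
\abs{g(z)-\frac1{z-x-(t-s)G_{n,t}(z)}}\le\frac{t-s}{n(\im z)^3}.
\end{equation}
Moreover,
\begin{equation}\label{eq:variance}
\int(y-x)^2P^{(n)}_{s,t}(x,\dd y)=\pp{1-\frac1n}(t-s).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:bounds}, the first factor in \eqref{eq:identity} has imaginary part at least $\im z$, and $|g'(z)|\le(\im z)^{-2}$. Dividing by that factor proves \eqref{eq:error}.

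Next let $m_k=\int(y-x)^kP^{(n)}_{s,t}(x,\dd y)$ and $\zeta=1/(z-x)$. As $z\to\infty$ we have $g=\zeta+m_1\zeta^2+m_2\zeta^3+O(\zeta^4)$, $g'=-\zeta^2+O(\zeta^3)$ and $G_{n,t}=\zeta+O(\zeta^2)$. Comparing the coefficients of $\zeta^2$ in \eqref{eq:identity} gives $m_2-u=-u/n$.
\end{proof}

\section{Proof of the limit theorem}\label{sec:proof}

From now on the hypotheses of Theorem \ref{thm:main} are in force. We treat the empirical measures first.

\begin{lemma}\label{lem:measure}
If $t_n\to t$ in $[0,\infty)$, then $\mu_{n,t_n}\weakto\mu_t$.
\end{lemma}

\begin{proof}
Fix $z$ with $\eta=\im z>\sqrt t$, and put $a_n=G_{n,t_n}(z)$ and $a=G_t(z)$. Constant vectors solve \eqref{eq:forward}, so $I_n$ preserves the uniform law; that is, $\mu_{n,0}P^{(n)}_{0,t_n}=\mu_{n,t_n}$. Averaging \eqref{eq:error} over $\mu_{n,0}(\dd x)$ thus gives the first of the relations
\[
a_n=G_{n,0}(z-t_na_n)+o(1),\qquad a=G_{n,0}(z-ta)+o(1).
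\]
The second follows from \eqref{eq:pastur} and $\mu_{n,0}\weakto\nu$. By \eqref{eq:bounds}, the sequence $a_n$ is bounded, and both arguments of $G_{n,0}$ lie in the half-plane $\{\im w\ge\eta\}$, where $G_{n,0}$ is $\eta^{-2}$-Lipschitz. Subtracting, we get
\[
|a_n-a|\le t\eta^{-2}|a_n-a|+o(1).
\]
As $t\eta^{-2}<1$, it follows that $a_n\to a$, and (W1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X=X^{\nu,\lambda}$.
\medskip

\noindent (i) {\em Finite-dimensional distributions.}
Let $s<t$, and let $x_n$ be roots of $p_{n,s}$ with $x_n\to x\in\R$. By Lemma \ref{lem:measure}, $G_{n,t}\to G_t$ on $\C^+$. Comparing \eqref{eq:error} with \eqref{eq:biane} and using (W1), we obtain
\begin{equation}\label{eq:kernels}
P^{(n)}_{s,t}(x_n,\cdot)\weakto\calP^\nu_{s,t}(x,\cdot).
\end{equation}
Given $0=t_0<t_1<\cdots$, we show by induction on $m$ that $V_n=(X_n(t_0),\dots,X_n(t_m))$ converges in law to $V=(X(t_0),\dots,X(t_m))$. The case $m=0$ is a hypothesis. By the Markov property, the characteristic function of $(V_n,X_n(t_{m+1}))$ at $(\alpha,\beta)$ is
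\[
\esp\pp{e^{\ii\langle\alpha,V_n\rangle}\int e^{\ii\beta y}P^{(n)}_{t_m,t_{m+1}}(X_n(t_m),\dd y)}.
\]
This depends only on the law of $V_n$, so by the induction hypothesis and Skorokhod's representation we may assume that $V_n\to V$ almost surely. By \eqref{eq:kernels} and bounded convergence, the expectation tends to the characteristic function of $(V,X(t_{m+1}))$.
\medskip

\noindent (ii) {\em Convergence of paths.}
By (i), \eqref{eq:variance} and the Markov property, (W2) applies, so $(X_n)_n$ is tight. Also, (i), \eqref{eq:variance} and Fatou's lemma give $\esp(X(t)-X(s))^2\le|t-s|$, so $X$ is continuous in probability. Let $Y$ be a subsequential limit of $(X_n)_n$. By (i) and (W3), $Y$ and $X$ have the same finite-dimensional distributions outside a countable set of times. Both are right-continuous in probability, so this extends to all times. Thus every such $Y$ is a c\`adl\`ag version of $X$, and $X_n\weakto X$ in $D([0,\infty))$.
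\medskip

\noindent (iii) {\em The rank.}
Let $\Phi_{n,t}$ be the distribution function of $\mu_{n,t}$, so that $I_n(t)/n=\Phi_{n,t}(X_n(t))$. By Section \ref{sec:free} and the choice of $\epsilon$, the distribution function $\Phi^\nu_t$ of $\mu_t$ is continuous for every $t\ge\epsilon$. Weak convergence to a continuous distribution function is uniform, so Lemma~\ref{lem:measure} gives $\|\Phi_{n,t_n}-\Phi^\nu_t\|_\infty\to0$ whenever $t_n\to t$ in $[\epsilon,\infty)$. Apply (W4) with the uniform norm. It shows that $(t,y)\mapsto\Phi_t^\nu(y)$ is continuous on $[\epsilon,\infty)\times\R$, and that for every $T>\epsilon$,
\[
\sup_{\epsilon\le t\le T}\abs{\frac{I_n(t)}n-\Phi^\nu_t(X_n(t))}
\le\sup_{\epsilon\le t\le T}\|\Phi_{n,t}-\Phi^\nu_t\|_\infty\to0.
\]
It therefore suffices to prove that $(\Psi(X_n),X_n)\weakto(\Psi(X),X)$, where $\Psi(\omega)=(\Phi^\nu_t(\omega(t)))_{t\ge\epsilon}$.

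Suppose that $\omega_k\to\omega$ in $D([0,\infty))$ and that $\omega$ does not jump at $\epsilon$, which is no condition if $\epsilon=0$. Then the restrictions converge in $D([\epsilon,\infty))$. The same time changes show that $\Psi(\omega_k)\to\Psi(\omega)$, because $(t,y)\mapsto\Phi^\nu_t(y)$ is uniformly continuous on compact sets. Being continuous in probability, $X$ almost surely does not jump at $\epsilon$. The theorem now follows from (ii) and the continuous mapping theorem.
\end{proof}

\begin{remark}
The argument also covers the Hermite root flow $p_{n,0}(z)=z^n$, which is treated separately in \cite[Section 4.2]{wang26}. There $X_n(0)=0$, and the rank is uniform at each positive time. For $s>0$ the roots are simple and Lemma \ref{lem:identity} applies as it stands. For $s=0$ we have $x=0$, $q=z^{n-1}$ and $g=G_{n,t}$, so \eqref{eq:ratio} is the identity $T_tz^{n-1}=p_t'/n$, and \eqref{eq:identity} follows as before. Corollary \ref{cor:estimates}, Lemma \ref{lem:measure} and steps (i) and (ii) then give $X_n\weakto X^{\delta_0,\delta_0}$ in $D([0,\infty))$.
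\end{remark}

\end{document}
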